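\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Semigroups of nonexpansive mappings]{Fixed point properties for
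semigroups of nonexpansive mappings on L-embedded and weak* compact
convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separately weakly continuous nonexpansive action of a left
reversible semitopological semigroup on an L-embedded convex set has a common
fixed point as soon as one orbit is bounded. This removes from the theorems of
Lau and Zhang both the bounded set preserved by the action and every
restriction on the topology of the semigroup. We also solve Lau's problem: a
semitopological semigroup is left amenable if and only if each of its jointly
weak* continuous nonexpansive actions on a weak* compact convex subset of a
dual Banach space has a common fixed point. Continuity cannot be omitted from
either theorem, even for groups: every countably infinite group acts by
surjective isometries, with no fixed point, on a weakly compact convex subset
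of $L^1[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $C$ be a nonempty closed convex subset of a Banach space $E$. A mapping
$T\colon C\to C$ is \emph{nonexpansive} if it does not increase distances. By
Kirk's theorem \cite{Kirk}, such a mapping has a fixed point when $C$ is weakly
compact and has normal structure. Weak compactness alone is not enough, as
Alspach \cite{A} showed with a non-surjective isometry of a subset of
$L^1[0,1]$. On the other hand, compactness is not always needed. Bader, Gelander
and Monod \cite{BGM} proved that a group of affine isometries of an L-embedded
Banach space, such as $L^1[0,1]$, has a fixed point if it preserves a nonempty
bounded set. For single mappings on subsets of such spaces see Jap\'on Pineda
\cite{Jap} and Dom\'{\i}nguez Benavides and Jap\'on \cite{DJ}.

Let $S$ be a semitopological semigroup, so that $S$ is Hausdorff and its
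multiplication is separately continuous. It is \emph{left reversible} if
$\overline{sS}$ meets $\overline{tS}$ for all $s,t\in S$. A
\emph{representation} of $S$ on $C$ is a family $\Ss=\{T_s: s\in S\}$ of self
mappings of $C$ with $T_{st}=T_sT_t$, and $F(S)$ denotes its set of common fixed
points. Lau and Zhang \cite{LZ12} introduced L-embedded \emph{sets}, a class
which contains all weakly compact sets and all L-embedded spaces. Suppose that
$\Ss$ is nonexpansive, that $C$ is L-embedded and convex, and that
\begin{equation}\label{B}
\text{some nonempty bounded $B\subset C$ satisfies $T_s(B)=B$ for all $s\in S$.}
\end{equation}
Then $F(S)\neq\emptyset$ in each of the following cases.
\begin{enumerate}
\item[(a)] $S$ is discrete and left reversible, and each $T_s$ is weakly
continuous on the weakly compact convex invariant subsets of $C$. This is the
main theorem \cite[Theorem~3.10]{LZ12}; it extends a theorem of Hsu \cite{Hsu}.
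\item[(b)] $S$ is metrizable and left reversible, and the action on those
subsets is jointly weakly continuous \cite[Theorem~3.11]{LZ12}.
\item[(c)] $S$ is left reversible, the action is separately continuous, and $C$
has normal structure \cite[Theorem~3.12]{LZ12}.
\item[(d)] $C$ is bounded, and either the mappings are weakly continuous and the
action is norm-distal (Wi\'snicki \cite{W1}), or $S$ is left amenable and the
action is jointly weakly continuous (Wi\'snicki \cite{W2}).
\end{enumerate}
All these results rest on \eqref{B}, which makes the Chebyshev centre of $B$ a
weakly compact convex invariant set. For a group, a bounded orbit gives such a
set $B$. For a semigroup there is no evident way to produce one, even when $C$
is bounded.

Our first purpose is to replace \eqref{B} by the obviously necessary condition.
In Section~\ref{L} we prove (Theorem~\ref{main}) that if $S$ is any left
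reversible semitopological semigroup, the orbit maps are weakly continuous, and
each $T_s$ is weakly continuous on weakly compact sets, then
$F(S)\neq\emptyset$ if and only if some orbit is bounded. In that case $F(S)$ is
a nonexpansive retract of $C$. Here continuity is required on weakly compact
sets that need not be invariant, and Example~\ref{ex2} shows that this is
unavoidable. When \eqref{B} does hold, invariant convex sets suffice, and we
obtain (a) and (b) without metrizability or joint continuity
(Corollary~\ref{withB}). We also remove \eqref{B} from (c)
(Corollary~\ref{normal}). These results need Hsu's theorem for all left
reversible semitopological semigroups, which we prove in Section~\ref{W}. To our
knowledge it was available only for discrete semigroups and for jointly
continuous actions of metrizable ones \cite[Theorem~5.4]{LZ08}; see the diagram
in \cite{W2}.

Our second purpose is to treat weak* compact convex sets, which need not be
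L-embedded. Consider the following property of $S$.
\begin{description}
\item[($F_*$)] Every nonexpansive, jointly weak* continuous representation of
$S$ on a nonempty weak* compact convex subset of a dual Banach space has a
common fixed point.
\end{description}
This property implies that $S$ is left amenable. The converse is a problem of
Lau which goes back to 1976 \cite{Lau76} and is Question~1 of \cite{LZ12}. The
answer was known to be affirmative for norm separable sets
\cite[Theorem~6.2]{LZ12}, for commutative semigroups (Borzdy\'nski and
Wi\'snicki \cite{BW}), and for sets with the Radon--Nikod\'ym property and duals
of M-embedded spaces (Wi\'snicki \cite{W2}). Very recently Borzdy\'nski
\cite{Bor} settled it for elementary amenable groups, acting on weak* closed
nonexpansive retracts of such sets, and for finite semigroups. In
Section~\ref{star} we prove the converse in full (Theorem~\ref{Lau} and
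Corollary~\ref{char}).

In Section~\ref{Ex} we give two examples concerning the continuity hypotheses,
one of which is an invertible counterpart of Alspach's example, and we state two
open problems.

\section{Preliminaries}\label{Prel}

Scalars may be real or complex. Given a representation of $S$ on $C$, we write
$sx$ for $T_s(x)$ and $sA$ for $T_s(A)$. The mappings $s\mapsto sx$ are the
\emph{orbit maps}. A set $A\subset C$ is \emph{invariant} if $sA\subset A$ for
all $s\in S$, and \emph{backward invariant} if $A\subset sA$ for all $s\in S$.
We write $(E,Q)$ for a Hausdorff locally convex space whose topology is given by
a family $Q$ of seminorms. A representation on a subset of $E$ is
\emph{$Q$-nonexpansive} if $p(sx-sy)\le p(x-y)$ for all $p\in Q$ and all $s,x,y$.

For a bounded function $h$ on $S$ put $\ell_sh(t)=h(st)$. The space $LUC(S)$
consists of the bounded continuous $h$ for which $s\mapsto\ell_sh$ is continuous
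in the supremum norm. A \emph{mean} is a positive linear functional taking the
value $1$ at the constant function $1$. The semigroup $S$ is \emph{left
amenable} if $LUC(S)$ has a left invariant mean, that is, a mean $m$ with
$m(\ell_sh)=m(h)$ for all $s$ and $h$. We write $m_s[h(s)]$ for $m(h)$.

Write $s\preceq u$ if $u=s$ or $u\in\overline{sS}$. Since $\overline{sS}$ is a
right ideal, this is a preorder, and it is directed when $S$ is left reversible.
If the orbit maps are weakly continuous and $A$ is invariant, then
\begin{equation}\label{tails}
s\preceq u\quad\Longrightarrow\quad uA\subset\overline{sA}^{\,\mathrm{wk}}.
\end{equation}
Indeed, if $st_\alpha\to u$ and $a\in A$, then $s(t_\alpha a)\to ua$ weakly.

We shall use the following standard facts. If $T$ is a continuous mapping
between Hausdorff spaces and $(D_i)$ is a downward directed family of compact
sets, then
\begin{equation}\label{cap}
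T\Big(\bigcap_i D_i\Big)=\bigcap_i T(D_i).
\end{equation}
Weakly compact sets are \emph{fragmented}: if $B$ is a nonempty weakly compact
subset of $(E,Q)$, $p\in Q$ and $\ep>0$, then $B$ has a nonempty relatively
weakly open subset of $p$-diameter at most $\ep$ (Namioka \cite{Nam} for Banach
spaces, Megrelishvili \cite[Proposition~3.5]{Meg} in general). Finally, by
Kaplansky's theorem, a point in the weak closure of a subset $A$ of a Banach
space lies in the weak closure of a countable subset of $A$; see \cite{FHHMZ}.

Now let $E$ be a Banach space, regarded as a subspace of $E^{**}$. For
$A\subset E$ let $\wt A$ be the weak* closure of $A$ in $E^{**}$, so that
$\wt A\cap E$ is the weak closure of $A$. If $A$ is convex, the separation
theorem gives
\begin{equation}\label{HB}
\dist(y,A)\le\|y-u\|\qquad(y\in E,\ u\in\wt A).
\end{equation}
For $u\in E^{**}$ and nonempty bounded $A\subset E$ put
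\[
\beta(u)=\dist(u,E),\qquad \gamma(A)=\sup\{\beta(u):u\in\wt A\}.
\]

Following \cite[Definition~3.1]{LZ12}, a nonempty set $C\subset E$ is
\emph{L-embedded} if there is a subspace $E_s$ of $E^{**}$ such that
$\|y+\xi\|=\|y\|+\|\xi\|$ for $y\in E$, $\xi\in E_s$, and $\wt C\subset C+E_s$.
Let $P\colon E\oplus_1E_s\to E$ be the associated linear projection, which is
contractive. Then
\begin{equation}\label{Lid}
Pu\in C\quad\text{and}\quad\|u-y\|=\|Pu-y\|+\beta(u)
\qquad(u\in\wt C,\ y\in E).
\end{equation}
In particular $C$ is weakly closed. We need one result from \cite{LZ12}.

\begin{lemma}[{\cite[Lemma~3.3]{LZ12}}]\label{Cheb}
Let a semigroup act by nonexpansive mappings on an L-embedded convex set $C$,
and let $B\subset C$ be nonempty, bounded and backward invariant. Then the set
of points at which $x\mapsto\sup_{b\in B}\|x-b\|$ attains its infimum over $C$
is nonempty, weakly compact, convex and invariant.
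\end{lemma}

\section{Fixed point properties for weakly compact sets}\label{W}

Hsu's argument shows that a suitable minimal invariant set is totally bounded,
using separability; Wi\'snicki \cite{W2} uses fragmentability and an invariant
measure instead. If we take a minimal \emph{backward} invariant set, neither
separability nor a measure is needed.

\begin{lemma}\label{tb}
Let a semigroup $S$ act by weakly continuous $Q$-nonexpansive mappings on a
weakly compact subset $K$ of $(E,Q)$. Every nonempty weakly compact backward
invariant subset of $K$ contains a minimal such set $B$, and $B$ is totally
bounded for each $p\in Q$.
\end{lemma}

\begin{proof}
By \eqref{cap}, the intersection of a chain of nonempty weakly compact backward
invariant sets is again such a set. So $B$ exists by Zorn's lemma.

Fix $p\in Q$ and $\ep>0$. Let $\Dd$ be the family of weakly closed sets
$D\subset B$ such that $B\setminus D$ is covered by finitely many subsets of $K$
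of $p$-diameter at most $\ep$. This family is closed under finite intersections,
and by fragmentability it contains a proper subset of $B$. If $D\in\Dd$ and
$t\in S$, then
\[
B\setminus tD\subset tB\setminus tD\subset t(B\setminus D).
\]
As $T_t$ does not increase $p$-diameters and $tD$ is weakly compact, we get
$B\cap tD\in\Dd$. Hence $D_\infty=\bigcap\Dd$ satisfies
\[
D_\infty\subset\bigcap_{D\in\Dd}tD=tD_\infty\qquad(t\in S)
\]
by \eqref{cap}. Since $D_\infty\neq B$, minimality gives $D_\infty=\emptyset$.
By compactness $\emptyset\in\Dd$, which is the required covering of $B$.
\end{proof}

\begin{thm}\label{G}
Every left reversible semitopological semigroup $S$ has the following fixed
point property.
\begin{description}
\item[($G$)] Every $Q$-nonexpansive, separately weakly continuous representation
of $S$ on a nonempty weakly compact convex subset $K$ of $(E,Q)$ has a common
fixed point.
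\end{description}
\end{thm}

\begin{proof}
We may assume that $K$ is minimal among nonempty weakly compact convex invariant
sets. By \eqref{tails} the weakly compact sets $sK$ are downward directed. So
$\Lambda=\bigcap_s sK$ is nonempty, and
$\Lambda\subset\bigcap_s tsK=t\Lambda$ for each $t\in S$ by \eqref{cap}. Let
$B\subset\Lambda$ be given by Lemma~\ref{tb}.

We finish with DeMarr's argument \cite{DeM}. Suppose that $B$ has $p$-diameter
$d>0$ for some $p\in Q$. Let $b_1,\dots,b_n\in B$ be a $d/2$-net for $p$. Their
average belongs to
\[
K'=\{x\in K: p(x-b)\le d-d/(2n)\text{ for all }b\in B\}.
\]
This set is weakly compact and convex. It is invariant because $B$ is backward
invariant, and it does not contain $B$. This contradicts the minimality of $K$.
Thus $B=\{b\}$, and $B\subset tB$ means that $tb=b$.
\end{proof}

Property ($G$) implies that the space $WAP(S)$ of weakly almost periodic
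functions has a left invariant mean; see \cite[Section~1]{LZs}. We therefore
obtain the following implication, which was left open for non-discrete
semigroups in \cite[Section~3]{LZ12}.

\begin{cor}
If a semitopological semigroup $S$ is left reversible, then $WAP(S)$ has a left
invariant mean.
\end{cor}

Combining Theorem~\ref{G} with Lemma~\ref{Cheb} gives a result that contains
Theorems~3.10 and 3.11 of \cite{LZ12}.

\begin{cor}\label{withB}
Let a left reversible semitopological semigroup $S$ act by nonexpansive mappings
on an L-embedded convex set $C$. Suppose that the action is separately weakly
continuous on each weakly compact convex invariant subset of $C$, and that $C$
contains a nonempty bounded backward invariant set. Then $F(S)\neq\emptyset$.
\end{cor}

\section{Fixed point properties for L-embedded sets}\label{L}

Throughout this section $S$ is a left reversible semitopological semigroup, $C$
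is an L-embedded convex subset of a Banach space $E$, and $\Ss$ is a
nonexpansive representation of $S$ on $C$ with weakly continuous orbit maps. No
weak continuity of the mappings $T_s$ is assumed before Lemma~\ref{core}.

Let $A\subset C$ be nonempty, bounded and invariant, and put $A_s=\wt{sA}$. By
\eqref{tails}, $(A_s)$ is a decreasing net of weak* compact subsets of $\wt A$.
Define
\[
\omega(A)=\inf_{s\in S}\gamma(sA),\qquad
r_A(y)=\inf_{s\in S}\,\sup_{u\in A_s}\|y-u\|
      =\inf_{s\in S}\,\sup_{a\in A}\|y-sa\|.
\]
Both infima are limits of decreasing nets. The function $r_A$ is the asymptotic
radius function used by Lim \cite{Lim74}. It is convex and $1$-Lipschitz, its
sublevel sets are bounded, and
\begin{equation}\label{sub}
r_A(ty)\le\inf_{s\in S}\,\sup_{a\in A}\|ty-tsa\|\le r_A(y)
\qquad(t\in S,\ y\in C).
\end{equation}

Let $\Kk$ be the family of nonempty bounded closed convex invariant subsets of
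$C$. If $A=Sx$ is a bounded orbit, then $\{y\in C:r_A(y)\le r_A(x)\}$ belongs to
$\Kk$. So $\Kk\neq\emptyset$ whenever some orbit is bounded.

It can happen that no member of $\Kk$ is weakly compact (Example~\ref{ex2}). We
shall instead find $K\in\Kk$ with $\omega(K)=0$. The next lemma turns a failure
of this condition into a decrease of an asymptotic radius, at the cost of a
displacement of the same size.

\begin{lemma}\label{step}
Let $A,B\in\Kk$, and suppose that $r_B\le\delta$ on $A$. Then there are a number
$d\ge\omega(B)$ and a set $B'\in\Kk$ such that
\[
r_A(y)\le\delta-d\quad\text{and}\quad\dist(y,B)\le d\qquad(y\in B').
\]
\end{lemma}

\begin{proof}
For $i=(s,k)$ in the directed set $S\times\N$, choose $u_i\in B_s$ with
$\beta(u_i)\ge\omega(B)-1/k$. The nets $(u_i)$ and $(Pu_i)$ are bounded. Passing
to a subnet, we may assume that $u_i\to v\in\wt B$ and $Pu_i\to w\in\wt C$ in
the weak* topology, and that $\beta(u_i)\to d_0\ge\omega(B)$. Since
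$\|u_i-Pu_i\|=\beta(u_i)$, we have $\|v-w\|\le d_0$.

Let $a\in A$. By \eqref{Lid},
\[
\|Pu_i-a\|+\beta(u_i)=\|u_i-a\|\le\sup_{u\in B_s}\|u-a\|,
\]
and the right side tends to $r_B(a)\le\delta$. Hence $\|w-a\|\le\delta-d_0$. Put
$c=Pw\in C$ and $d=d_0+\beta(w)$. A second use of \eqref{Lid} gives
$\|c-a\|\le\delta-d$ for every $a\in A$, so $r_A(c)\le\delta-d$. Moreover, by
\eqref{HB},
\[
\dist(c,B)\le\|c-v\|\le\|c-w\|+\|w-v\|\le d.
\]
Thus $B'=\{y\in C:r_A(y)\le\delta-d,\ \dist(y,B)\le d\}$ contains $c$. This set
is bounded, closed and convex. It is invariant by \eqref{sub} and because
$\dist(ty,B)\le\dist(y,B)$ for $t\in S$.
\end{proof}

\begin{prop}\label{omega}
If some orbit is bounded, then there is $K\in\Kk$ with $\omega(K)=0$.
\end{prop}

\begin{proof}
Take $X_0=X_1\in\Kk$ and $\delta_0=\diam X_0$, so that $r_{X_0}\le\delta_0$ on
$X_1$. Suppose that $X_n,X_{n+1}\in\Kk$ and that $r_{X_n}\le\delta_n$ on
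$X_{n+1}$. Lemma~\ref{step}, with $A=X_{n+1}$ and $B=X_n$, gives
$d_n\ge\omega(X_n)$ and $X_{n+2}\in\Kk$ such that
\[
r_{X_{n+1}}(y)\le\delta_{n+1}:=\delta_n-d_n,\qquad\dist(y,X_n)\le d_n
\qquad(y\in X_{n+2}).
\]
So the construction continues indefinitely. Each $\delta_n$ is nonnegative,
whence $\sum_nd_n\le\delta_0$. Put
\[
\ep_n=\sum_{k\ge n}d_{2k},\qquad
K_n=\{y\in C:\dist(y,X_{2n})\le\ep_n\}.
\]
Then $K_n\in\Kk$, and $K_{n+1}\subset K_n$ because $\ep_{n+1}+d_{2n}=\ep_n$.

By nonexpansiveness, each point of $sK_n$ has distance at most $\ep_n$ from
$sX_{2n}$. So for every $\eta>\ep_n$ the set $(K_n)_s$ is contained in the weak*
compact set $(X_{2n})_s+\eta B_{E^{**}}$, where $B_{E^{**}}$ is the closed unit
ball. It follows that
\[
\omega(K_n)\le\omega(X_{2n})+\ep_n\le2\ep_n\longrightarrow0.
\]

The nonempty weak* compact sets $(K_n)_s$, with $n\ge0$ and $s\in S$, are
downward directed, so they have a common point $u$. We have
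$\beta(u)\le\omega(K_n)$ for all $n$, and hence $u\in E$. As $K_n$ is weakly
closed, $u\in K_n$ for all $n$. Therefore $K=\bigcap_nK_n$ belongs to $\Kk$, and
$\omega(K)\le\inf_n\omega(K_n)=0$.
\end{proof}

\begin{lemma}\label{core}
Suppose that each $T_t$ is weakly continuous on every weakly compact subset of
$C$. If $K\in\Kk$ and $\omega(K)=0$, then $\Lambda=\bigcap_{s\in S}K_s$ is a
nonempty backward invariant subset of $K$.
\end{lemma}

\begin{proof}
Choose $\sigma_n\in S$ with $\gamma(\sigma_nK)\to0$, and put
$N=\bigcap_nK_{\sigma_n}$. Then $N\subset\wt K\cap E=K$, so $N$ is weakly
compact. The set $\Lambda$ is contained in $N$ and is nonempty by compactness.
Fix $z\in\Lambda$ and $t\in S$. The sets
\[
Z_s=\{x\in N\cap K_s: tx=z\}\qquad(s\in S)
\]
are weakly compact and downward directed. It suffices to show that each is
nonempty, since a common point $x$ lies in $\Lambda$ and satisfies $tx=z$.

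Fix $s$, and choose $s\preceq s_1\preceq s_2\preceq\cdots$ with
$\sigma_n\preceq s_n$. Since $z\in K_{ts_n}\cap E$, the point $z$ is in the weak
closure of $t(s_nK)$. By Kaplansky's theorem there is a countable set
$D_n\subset s_nK$ such that $z$ is in the weak closure of $tD_n$. The closed
linear span $Y$ of $\bigcup_ntD_n$ is separable and contains $z$. Take
$\phi_1,\phi_2,\ldots\in E^*$ separating the points of $Y$, and choose
$x_n\in D_n$ with
\[
|\phi_j(tx_n-z)|<1/n\qquad(j\le n).
\]
Every weak* cluster point of the sequence $(x_n)$ in $E^{**}$ lies in
$\bigcap_nK_{s_n}\subset N\cap K_s$. Hence the sequence and its cluster points
form a weakly compact subset of $K$, on which $T_t$ is weakly continuous. If $x$
is one of the cluster points, then $tx$ is a weak cluster point of $(tx_n)$. So
$tx\in Y$ and $\phi_j(tx)=\phi_j(z)$ for all $j$. Thus $tx=z$ and $x\in Z_s$.
\end{proof}

We can now prove our main result on L-embedded sets.

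\begin{thm}\label{main}
Every left reversible semitopological semigroup $S$ has the following fixed
point property.
\begin{description}
\item[($F_{Lb}$)] Let $\Ss=\{T_s:s\in S\}$ be a nonexpansive representation of
$S$ on an L-embedded convex subset $C$ of a Banach space. Suppose that the orbit
maps are weakly continuous and that each $T_s$ is weakly continuous on every
weakly compact subset of $C$. Then $F(S)\neq\emptyset$ if and only if some orbit
is bounded. In that case $F(S)$ is a nonexpansive retract of $C$.
\end{description}
\end{thm}

\begin{proof}
A fixed point has a bounded orbit. Conversely, if some orbit is bounded, then
Proposition~\ref{omega} and Lemma~\ref{core} give a nonempty bounded backward
invariant subset of $C$. So $F(S)\neq\emptyset$ by Corollary~\ref{withB}.

For the retraction we adapt the method of Bruck \cite{Bruck}. Let $\Nn$ be the
set of nonexpansive self mappings of $C$ that fix every point of $F(S)$. It is
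convex, is closed under composition, and contains each $T_s$. Since
$F(S)\neq\emptyset$, the set $\{g(x):g\in\Nn\}$ is bounded for each $x\in C$.
For an ultrafilter $\Uu$ on $\Nn$ put
\[
g_\Uu(x)=P\big(\text{wk*-}\!\lim_{g,\,\Uu}g(x)\big).
\]
Then $\|g_\Uu(x)-g_\Uu(y)\|\le\lim_{g,\,\Uu}\|g(x)-g(y)\|$, and $g_\Uu\in\Nn$.
Write $f\le g$ if $\|f(x)-f(y)\|\le\|g(x)-g(y)\|$ for all $x,y\in C$. Every
chain in this preorder has a lower bound, namely $g_\Uu$ for an ultrafilter
$\Uu$ containing the lower sections of the chain. So there is $f\in\Nn$ such
that $g\le f$ implies $f\le g$.

Fix $x\in C$. The set $Z=\{g(f(x)):g\in\Nn\}$ is bounded, convex and invariant.
Each $u\in\wt Z$ is the weak* limit of $g(f(x))$ along some ultrafilter $\Uu$,
and then $Pu=g_\Uu(f(x))\in Z$. So $Z$ is L-embedded, and by the first part it
contains a point $z=g(f(x))$ of $F(S)$. Since $g\circ f\le f$, we have
$f\le g\circ f$, and therefore
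\[
\|f(x)-z\|=\|f(x)-f(z)\|\le\|g(f(x))-g(f(z))\|=0.
\]
Thus $f$ is a retraction of $C$ onto $F(S)$.
\end{proof}

\begin{remark}
The condition on the mappings $T_s$ holds automatically if they are affine. So
the fixed point theorem of \cite{BGM} extends from groups of affine isometries
to discrete left reversible semigroups of affine contractions with a bounded
orbit. The condition also holds automatically in spaces with the Schur property,
such as $\ell^1$; compare Lim \cite{Lim80}.
\end{remark}

In the presence of normal structure, weak continuity of the mappings $T_s$ is
not needed. We use the following theorem of Lim \cite[Theorem~1]{Lim74}. If $A$
is a bounded convex set with normal structure and more than one point, and
$(W_\alpha)$ is a decreasing net of nonempty subsets of $A$, then
$y\mapsto\inf_\alpha\sup_{w\in W_\alpha}\|y-w\|$ is not constant on $A$.

\begin{cor}\label{normal}
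Let a left reversible semitopological semigroup act by nonexpansive mappings,
with weakly continuous orbit maps, on an L-embedded convex set with normal
structure. If some orbit is bounded, then there is a common fixed point.
\end{cor}

\begin{proof}
Let $K$ be as in Proposition~\ref{omega}, and let $(A^i)$ be a chain of members
of $\Kk$ contained in $K$. The sets $(A^i)_s$ have a common point. This point
lies in $E$ because $\omega(K)=0$, and hence it lies in every $A^i$. By Zorn's
lemma, $K$ contains a minimal member $A$ of $\Kk$. By \eqref{sub} the nonempty
sublevel sets of $r_A$ in $A$ belong to $\Kk$, so $r_A$ is constant on $A$.
Lim's theorem, applied to the weak closures of the sets $sA$, shows that $A$ is
a single point.
\end{proof}

\section{Fixed point properties for weak* compact sets}\label{star}

Left amenability provides invariant probability measures. We shall construct
invariant measures for which all Lipschitz functions have small variance, and a
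limit of these will be a point mass. The use of concentration of measure to
obtain fixed points goes back to Gromov and Milman \cite{GM}, and concentration
for convolutions of invariant means was studied by Schneider \cite{Sch}. Here
the concentration comes from alternating an invariant mean with small
contractions of the convex set.

Let $S$ be a semitopological semigroup with a left invariant mean $m$ on
$LUC(S)$, acting by nonexpansive mappings on a bounded subset $D$ of a Banach
space. Let $\Aa$ be an algebra of bounded real functions on $D$ that contains
the constants and satisfies the following condition.
\begin{description}
\item[(A)] If $f\in\Aa$, then $f\circ T_s\in\Aa$ for all $s\in S$, and
$s\mapsto\lambda(f\circ T_s)$ belongs to $LUC(S)$ for every mean $\lambda$
on~$\Aa$.
\end{description}
A mean $\nu$ on $\Aa$ is \emph{invariant} if $\nu(f\circ T_s)=\nu(f)$ for all
$f$ and $s$. For any mean $\lambda$ on $\Aa$, the formula
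\[
(m*\lambda)(f)=m_s[\lambda(f\circ T_s)]
\]
defines a mean. It is invariant, because $T_uT_s=T_{us}$ and $m$ is left
invariant. Let $\Ll$ be the set of $1$-Lipschitz functions in $\Aa$, and put
\[
\Var_\nu(f)=\nu(f^2)-\nu(f)^2,\qquad V(\nu)=\sup_{f\in\Ll}\Var_\nu(f).
\]
For every constant $c$ we have
\begin{equation}\label{var}
\nu\big((f-c)^2\big)=\Var_\nu(f)+(\nu(f)-c)^2.
\end{equation}

\begin{lemma}\label{variance}
Let $0<t<1$ and $\Delta\ge0$. Let $R\colon D\to D$ be such that
$f\circ R\in\Aa$ for all $f\in\Aa$, and
\[
\|Rx-Ry\|\le(1-t)\|x-y\|,\qquad\|Rx-x\|\le t\Delta\qquad(x,y\in D).
\]
If $\nu$ is an invariant mean on $\Aa$, then so is
$\nu'(f)=m_s[\nu(f\circ T_s\circ R)]$, and
\[
V(\nu')\le(1-t)^2V(\nu)+t^2\Delta^2.
\]
\end{lemma}

\begin{proof}
We have $\nu'=m*\lambda$, where $\lambda(f)=\nu(f\circ R)$. So $\nu'$ is an
invariant mean. Let $f\in\Ll$, and put $c=\nu(f)$ and $g_s=f\circ T_s\circ R$.
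Since $g_s/(1-t)\in\Ll$,
\[
\Var_\nu(g_s)\le(1-t)^2V(\nu).
\]
Next, $|g_s-f\circ T_s|\le t\Delta$ on $D$, and $\nu(f\circ T_s)=c$ by
invariance. So $|\nu(g_s)-c|\le t\Delta$. Applying \eqref{var} to $\nu'$ and
then to $\nu$, we obtain
\[
\Var_{\nu'}(f)\le\nu'\big((f-c)^2\big)=m_s\big[\nu\big((g_s-c)^2\big)\big]
\le(1-t)^2V(\nu)+t^2\Delta^2.\qedhere
\]
\end{proof}

The case $D=C$ of the next theorem answers Lau's problem. The case of a general
retract $D$ extends the theorem of \cite{Bor} from elementary amenable groups to
all discrete left amenable semigroups.

\begin{thm}\label{Lau}
Let $C$ be a nonempty weak* compact convex subset of the dual $E^*$ of a Banach
space, and let $\rho$ be a nonexpansive retraction of $C$ onto a weak* closed
subset $D$. Let $\Ss$ be a nonexpansive, jointly weak* continuous representation
of a left amenable semitopological semigroup $S$ on $D$. Suppose that $D=C$ or
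that $S$ is discrete. Then $F(S)$ is a nonempty nonexpansive retract of $C$.
\end{thm}

\begin{proof}
Let $C(D)$ be the algebra of weak* continuous real functions on $D$. If $S$ is
discrete, let $\Aa$ consist of all bounded real functions on $D$; then (A) is
trivial. Otherwise $D=C$ and $\rho$ is the identity, and we take $\Aa=C(D)$. In
this case $s\mapsto f\circ T_s$ is norm continuous for $f\in\Aa$, by joint
continuity and compactness. Hence $h(s)=\lambda(f\circ T_s)$ is bounded and
continuous, and
\[
\|\ell_sh-\ell_{s'}h\|_\infty\le\|f\circ T_s-f\circ T_{s'}\|_\infty.
\]
So (A) holds here as well.

Let $\Delta=\diam C<\infty$. For $a\in C$ and $n\ge1$ put
\[
t_n=\frac1{n+1},\qquad R_n^ax=\rho\big((1-t_n)x+t_na\big)\qquad(x\in D).
\]
In both cases $R_n^a$ satisfies the hypotheses of Lemma~\ref{variance} with
$t=t_n$. Define invariant means on $\Aa$ by
\[
\nu_1^a(f)=m_s[f(T_s\rho(a))],\qquad
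\nu_{n+1}^a(f)=m_s[\nu_n^a(f\circ T_s\circ R_n^a)].
\]
We claim that
\begin{equation}\label{rate}
V(\nu_n^a)\le\Delta^2/n.
\end{equation}
For $n=1$ this follows from \eqref{var}, since a function in $\Ll$ has
oscillation at most $\Delta$. If it holds for $n$, then by Lemma~\ref{variance}
\[
V(\nu_{n+1}^a)\le\frac{n^2}{(n+1)^2}\cdot\frac{\Delta^2}{n}
+\frac{\Delta^2}{(n+1)^2}=\frac{\Delta^2}{n+1}.
\]

Fix a free ultrafilter $\Uu$ on $\N$ and put
$\nu^a(f)=\lim_{n,\,\Uu}\nu_n^a(f)$. This is an invariant mean, and
$\Var_{\nu^a}(f)=0$ for all $f\in\Ll$ by \eqref{rate}. Its restriction to $C(D)$
is a Radon probability measure on $D$. The functions
$f_e(x)=\operatorname{Re}\langle e,x\rangle$, with $e\in E$ and $\|e\|\le1$,
belong to $\Ll\cap C(D)$. Having variance zero, they are constant on the support
of this measure. As they separate points, the support is a single point
$\pi(a)\in D$. For $f\in C(D)$ and $s\in S$ we have $f\circ T_s\in C(D)$, so
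\[
f(T_s\pi(a))=\nu^a(f\circ T_s)=\nu^a(f)=f(\pi(a)).
\]
Hence $\pi(a)\in F(S)$.

If $a\in F(S)$, then $R_n^aa=a$ and every $\nu_n^a$ is evaluation at $a$. So
$\pi(a)=a$. It remains to see that $\pi$ is nonexpansive. For $a,b\in C$ we show
by induction that
\begin{equation}\label{Lip}
|\nu_n^a(f)-\nu_n^b(f)|\le\|a-b\|\qquad(f\in\Ll).
\end{equation}
This is clear for $n=1$. Assume it for $n$, and let $g=f\circ T_s\in\Ll$. Then
$(g\circ R_n^a)/(1-t_n)\in\Ll$ and
$|g\circ R_n^a-g\circ R_n^b|\le t_n\|a-b\|$. Therefore
\[
|\nu_n^a(g\circ R_n^a)-\nu_n^b(g\circ R_n^b)|
\le(1-t_n)\|a-b\|+t_n\|a-b\|=\|a-b\|,
\]
and applying $m$ gives \eqref{Lip} for $n+1$. Taking $f=f_e$ in \eqref{Lip} and
passing to the limit, we get $\|\pi(a)-\pi(b)\|\le\|a-b\|$.
\end{proof}

\begin{cor}\label{char}
A semitopological semigroup has property $(F_*)$ if and only if it is left
amenable.
\end{cor}

\begin{proof}
Left amenability implies $(F_*)$ by Theorem~\ref{Lau} with $D=C$. The converse
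is known \cite[Section~3]{LZ12}: apply $(F_*)$ to the adjoints of the left
translations, acting on the set of means on $LUC(S)$.
\end{proof}

\section{Some examples and open problems}\label{Ex}

Alspach's example shows that weak continuity cannot be omitted from
Theorems~\ref{G} and \ref{main}. Since his isometry is not surjective, one might
hope that continuity is superfluous for groups, or under \eqref{B}. Our first
example rules this out. Like Alspach's example, it lets a measure preserving
transformation act on the regions under graphs. Basso and Miesch
\cite[Example~4.4]{BM} observed that inverting monotone functions of one
variable is a non-affine isometry of a convex subset of $L^1$. We use monotone
functions of infinitely many variables. All spaces in this section are real.

\begin{example}\label{ex1}
Every countably infinite group $G$ acts by surjective isometries, without a
common fixed point, on a nonempty weakly compact convex subset of $L^1[0,1]$. In
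particular, taking $G=\mathbb Z$, such a set can admit a surjective isometry
with no fixed point.
\end{example}

\begin{proof}
Give $\Omega=[0,1]^G$ the product Lebesgue measure $\mu$ and the coordinatewise
order. Separating the coordinate at the identity $e$, write
$\Omega=[0,1]\times\Omega'$ with $\Omega'=[0,1]^{G\setminus\{e\}}$. The space
$L^1(\Omega')$ is linearly isometric to $L^1[0,1]$. Let $C\subset L^1(\Omega')$
consist of the classes of nonincreasing Borel functions
$f\colon\Omega'\to[0,1]$ with $\int f=1/2$. This set is nonempty, convex and
uniformly integrable. It is norm closed, because a convergent sequence has an
almost everywhere convergent subsequence, whose pointwise lower limit is
nonincreasing and Borel. So $C$ is weakly compact.

Let $X$ be the family, modulo null sets, of Borel sets $A\subset\Omega$ of
measure $1/2$ with nonincreasing indicator function. Give $X$ the metric
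$\mu(A\triangle A')$. By Fubini's theorem,
\[
Jf=\{(t,\theta)\in[0,1]\times\Omega':t<f(\theta)\}
\]
defines an isometry $J\colon C\to X$. It is onto. Indeed, for $A\in X$ the
section $\{t:(t,\theta)\in A\}$ is an initial segment of $[0,1]$, and its length
$f(\theta)$ defines an element of $C$ with $Jf=A$ up to a null set.

The shift action of $G$ on $\Omega$ permutes the coordinates, so it preserves
both the measure and the order. Hence it induces an action on $X$ by surjective
isometries, which we transfer to $C$ by $J$. A common fixed point would give a
shift invariant set of measure $1/2$. This is impossible, since the Bernoulli
shift of an infinite group is ergodic.
\end{proof}

The set $C$ in this example is L-embedded and satisfies \eqref{B} with $B=C$. It
is also weak* compact in the bidual. So continuity of the mappings is needed in
\cite[Theorem~3.10]{LZ12} and in Theorems~\ref{main} and \ref{Lau}, even for
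$S=\mathbb Z$.

The next example shows that one cannot simply delete \eqref{B} from
\cite[Theorem~3.10]{LZ12}: the continuity hypothesis of that theorem may be
vacuous while no fixed point exists.

\begin{example}\label{ex2}
There is a commutative semigroup of nonexpansive mappings of a bounded
L-embedded convex set which leaves no nonempty weakly compact set invariant.
\end{example}

\begin{proof}
Let $\Omega=[0,1]^{\N}$ with the product Lebesgue measure. Let $\Ee_N$ be the
conditional expectation onto the first $N$ coordinates, with $\Ee_0f=\int f$. On
$E=L^1(\Omega)\times\ell^1$ define
\[
\|(f,v)\|=\sup_{N\ge0}\Big(\|\Ee_Nf\|_1+\sum_{k>N}|v_k|\Big).
\]
Then $\max(\|f\|_1,\|v\|_1)\le\|(f,v)\|\le\|f\|_1+\|v\|_1$. Put
\[
M=\{f\in L^1(\Omega):0\le f\le1,\ \textstyle\int f=1/2\},\qquad
C=M\times B_{\ell^1}.
\]

We first check that $C$ is L-embedded. Recall that
$(\ell^1)^{**}=\ell^1\oplus_1c_0^\perp$, and let $E_s=\{0\}\times c_0^\perp$.
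Since $M$ is weakly compact, $\wt C\subset C+E_s$. Let $(f,v)\in E$,
$\xi\in c_0^\perp$ and $N\ge0$, and put $\phi=\operatorname{sign}\Ee_Nf$. For $b$
in the unit ball of $\ell^\infty$ with $b_k=0$ for $k\le N$, the functional
$(g,w)\mapsto\int\phi g+\sum_kb_kw_k$ has norm at most $1$ on $E$. Evaluating
these functionals at $(f,v+\xi)$ and taking the supremum over $b$ gives
\[
\|(f,v+\xi)\|\ge\|\Ee_Nf\|_1+\sum_{k>N}|v_k|+\|\xi\|.
\]
Taking the supremum over $N$, and noting that $\|(0,\xi)\|=\|\xi\|$, we obtain
$\|(f,v+\xi)\|=\|(f,v)\|+\|(0,\xi)\|$, as required.

For $f\in M$ let $Hf$ be the indicator function of
$\{\theta\in\Omega:\theta_1<f(\theta_2,\theta_3,\dots)\}$. Then $H$ is an
isometry of $M$ into itself, and on indicator functions it is the shift. So
$H^nf$ is an indicator function that depends only on
$\theta_n,\theta_{n+1},\dots$. Consequently $\Ee_NH^nf=1/2$ for $N<n$, and
$H^nf\to1/2$ weakly. The function $h(f)=\int\min(f,1-f)$ is $1$-Lipschitz, takes
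values in $[0,1/2]$ on $M$, and vanishes on $H(M)$. With $(e_n)$ the unit vector
basis of $\ell^1$, define for $n\ge1$
\[
U_n(f,v)=(H^nf,0),\qquad V_n(f,v)=(H^nf,h(f)e_n).
\]
For $f,g\in M$ and real $\lambda$, the definition of the norm gives
\[
\|(H^nf-H^ng,\lambda e_n)\|=\max(\|f-g\|_1,|\lambda|).
\]
Hence $U_n$ and $V_n$ are nonexpansive self mappings of $C$. The composition of
any two of them, with indices $j$ and $n$, is $U_{j+n}$. So they form a
commutative semigroup.

A nonempty weakly closed invariant set contains $(1/2,0)$, which is the weak
limit of $(U_nx)$ for every $x\in C$. It therefore contains the points
$V_n(1/2,0)$, whose second coordinates are $e_n/2$. So it is not weakly compact.
\end{proof}

We end with two questions that our arguments do not settle. A left amenable
semitopological semigroup need not be left reversible, so Theorem~\ref{main}
does not cover the non-discrete amenable case of (d) in Section~\ref{Intro}.

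\begin{question}
Does every nonexpansive, jointly weakly continuous representation of a left
amenable semitopological semigroup on a bounded L-embedded convex set have a
common fixed point?
\end{question}

In Theorem~\ref{Lau}, continuity in the semigroup variable is used only to
verify~(A).

\begin{question}
Suppose that the space of all bounded continuous functions on $S$ has a left
invariant mean. Does $(F_*)$ hold for representations that are only separately
weak* continuous?
\end{question}

\end{document}
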